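\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Mixing Billiards in Polygons with Countably Many Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a billiard table which is polygonal away from a single point can have a flow that is mixing of all orders and has zero entropy with respect to the Liouville measure. Such a table is obtained from any rational polygon by attaching a sequence of arbitrarily small and arbitrarily flat triangles which converge to a boundary point. The table is a limit of billiards that reflect at random on shorter and shorter segments. The main step shows that random reflection can be replaced by polygonal teeth, at a vanishing cost in entropy, while keeping control of correlations at all times. The case of finitely many sides remains open.
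\end{abstract}

\maketitle

\section{Introduction}

The billiard flow in a polygon has zero entropy \cite{Ka87}, and it is an old problem to decide how much randomness is compatible with flat walls. In particular, it is not known whether such a flow can be mixing. The question is posed by J.~Chaika and G.~Forni in \cite[\S1.2]{CF}, and the experiments of \cite{CP} suggest that it can. We show that the answer is positive once the sides are allowed to accumulate at one point.

\begin{thm}\label{thm:billiard}
There exists a bounded, simply connected table, whose boundary consists of countably many segments accumulating at a single point, in which the billiard flow is mixing and has zero entropy.
\end{thm}

To our knowledge this is the first mixing billiard flow of zero entropy. It does not settle the problem for polygons with finitely many sides, and our tables are not convex.

In fact, every rational polygon can be turned into such a table by a change near one point. A polygon is \emph{rational} if its angles belong to $\pi\mathbb{Q}$. A \emph{tooth} is an isosceles triangle attached to the outside of a polygon, whose base is contained in a side.

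\begin{thm}\label{thm:main}
Let $P_0$ be a rational polygon, let $o\in\partial P_0$ be a point other than a vertex, let $U$ be a neighborhood of $o$ and let $\kappa>0$. There is a sequence of teeth contained in $U$, with base angles less than $\kappa$ and with non-overlapping bases converging to $o$, whose union with $P_0$ is a table $P_\infty$ with the following property. The billiard flow $F^t$ in $P_\infty$ is mixing of all orders and has zero entropy with respect to the Liouville measure $\mu$.
\end{thm}

Thus for any measurable sets $A_1,\dots,A_p$ of positions and directions,
$$
\mu\big(F^{-t_1}A_1\cap\dots\cap F^{-t_p}A_p\big)\to\mu(A_1)\cdots\mu(A_p)
\quad\text{as }\min_{i\ne j}|t_i-t_j|\to\infty,
$$
with no averaging and no exceptional set of times. Near $o$ the boundary of $P_\infty$ is a graph with Lipschitz constant at most $\tan\kappa$.

S.~Kerckhoff, H.~Masur and J.~Smillie \cite{KMS} proved that the generic polygon is ergodic, and Chaika and Forni \cite{CF} that it is weakly mixing. Two recent preprints \cite{OA1}, \cite{OA2} establish these properties for every triangle with an irrational angle. In a rational polygon the directional flows are never mixing, by a theorem of A.~Katok \cite{Ka80}. F.~Arana-Herrera, Chaika and Forni \cite{ACF} determined when almost all of them are weakly mixing. The classical mixing billiards, those of Ya.~Sinai \cite{Si} and L.~Bunimovich \cite{Bu}, are hyperbolic and have positive entropy. The ergodicity of polygons with infinitely many sides was studied by S.~Troubetzkoy \cite{Tr} and by M.~Degli Esposti, G.~Del Magno and M.~Lenci \cite{DDL}. In a related setting, K.~Lindsey and R.~Trevi\~no \cite{LT} realize very general flows as the vertical flow of a translation surface of infinite type.

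The genericity results of \cite{KMS} and \cite{CF} come from Baire category arguments, which control the flow only along a sparse sequence of time scales. Mixing requires control at every time, including the times at which one approximating table gives way to the next. We obtain it by approximating with Markov processes.

Several of our tools have a history. Using random choices to produce mixing at zero entropy goes back to D.~Ornstein \cite{Or}. That a finely serrated wall imitates a random reflection is known from the work of R.~Feres \cite{Fe}, A.~Plakhov \cite{Pl}, and O.~Angel, K.~Burdzy and S.~Sheffield \cite{ABS}. Comparing a particle in a random environment with a Markov process until its first recollision is a standard method for the Lorentz gas, see \cite{BBS}, \cite{LuT}. What is new is the passage from one random billiard to the next with control for all times and with vanishing entropy (Proposition~\ref{prop:key}).

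\subsection{Organization of the paper}
Section~\ref{sec:background} introduces the random billiards and ends with an outline of the argument. In Section~\ref{sec:mix} we show that they mix in total variation, and we estimate the time they need to find a short segment. Section~\ref{sec:prep} compares a random billiard with a table carrying random teeth. Section~\ref{sec:key} contains the inductive step. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:billiard}.

\subsection{Open questions}
Besides the case of finitely many sides, the following questions seem natural.

\begin{ques}
Is there a convex table whose billiard flow is mixing and has zero entropy?
\end{ques}

\begin{ques}
Can a table as in Theorem~\ref{thm:billiard} have polynomial decay of correlations, or Lebesgue spectrum? Can its sides have only finitely many directions?
\end{ques}

\section{Background}\label{sec:background}

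A \emph{polygon} $P$ is a compact region bounded by a simple closed curve made of finitely many segments. We write $T_1(P)$ for $P\times S^1$, the phase space of its billiard flow, and $\mu_P$ for the normalized Lebesgue measure on it. An incoming or outgoing unit vector at a point $x$ of a side is described by the angle $\phi\in(-\frac\pi2,\frac\pi2)$ for which $\sin\phi$ is its component along the side. Specular reflection leaves $\phi$ unchanged. The measure induced by $\mu_P$ on incoming vectors, and on outgoing vectors, is proportional to $\cos\phi\,d\phi\,dx$.

Fix $P_0,o,U,\kappa$ as in Theorem~\ref{thm:main}, with $\kappa<\pi/8$. Choose a closed segment $I_0$ centered at $o$ and contained in the interior of a side. We take it so short that the tooth with base $I_0$ and base angle $\kappa$ lies in $U$ and meets $P_0$ only along $I_0$. All of our teeth will be contained in this one.

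\begin{defin}
A pair $(P,I)$ is \emph{admissible} if $I\subset I_0$ is a closed segment of positive length centered at $o$, and $P$ is obtained from $P_0$ by attaching finitely many teeth, with non-overlapping closed bases contained in $I_0\setminus I$ and with base angles in $\pi\mathbb{Q}\cap(0,\kappa)$.
\end{defin}

In this case $P$ is a rational polygon and $I$ lies in the interior of one of its sides.

The apex angle of a tooth is obtuse. A trajectory entering it through the base is therefore reflected once or twice, and it leaves through the base after a time at most three times the length of the base. Its exit angle $s(\phi,u,\beta)$ depends only on the entry angle $\phi$, the relative position $u\in(0,1)$ of the entry point in the base, and the base angle $\beta$. It is one of the four numbers
\begin{equation}\label{eq:four}
\phi\pm2\beta,\qquad \pm(\pi-4\beta)-\phi .
\end{equation}

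\begin{lem}\label{lem:kernel}
Let $u$ and $\beta$ be independent and uniformly distributed in $(0,1)$ and $(0,\kappa)$. The law of $s(\phi,u,\beta)$ has a density $k(\phi,\cdot)$ with the following properties.
\begin{enumerate}
\item The Markov kernel $k$ preserves $\cos\phi\,d\phi$.
\item We have $k\le 2/\kappa$.
\item For every compact set of angles there is $c>0$ such that $k(\phi,\phi')\ge c$ whenever $\phi$ is in this set and $|\phi'-\phi|\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
The map from entry data to exit data of a tooth preserves $\cos\phi\,d\phi\,du$, which gives (1). The functions \eqref{eq:four} have slopes $\pm2$ and $\pm4$ in $\beta$, which gives the density and (2). If $\phi$ is in a compact set and $\beta$ is small, then a trajectory with $u\in(\frac18,\frac38)$ is reflected exactly once, on one face, and a trajectory with $u\in(\frac58,\frac78)$ exactly once, on the other. The exit angles in these two cases are $\phi+2\beta$ and $\phi-2\beta$, which gives (3).
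\end{proof}

Let $P$ be a polygon and let $I$ be a closed segment in the interior of a side. The \emph{random billiard} $(P,I)$ is the following Markov process on $T_1(P)$. The particle moves as a billiard ball until it reaches $I$. When it arrives at a point of $I$ with angle $\phi$, it leaves immediately from the same point with angle $s(\phi,u,\beta)$. The \emph{marks} $(u,\beta)$ are drawn independently at each visit, as in Lemma~\ref{lem:kernel}.

By Lemma~\ref{lem:kernel}(1) the measure $\mu_P$ is stationary. We write $Q_t(z,\cdot)$ for the transition probabilities, $\E_z$ for the expectation when the process starts at $z$, and $\E$ for the expectation when it starts with law $\mu_P$. The operators $Q_t$ are contractions of $L^1(\mu_P)$. For the stationary process, and also for the billiard flow, the expected number of crossings of a curve per unit time is proportional to its length. Hence, for any segment or disc $D$ of diameter $r\le1$,
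\begin{equation}\label{eq:flux}
\Prob(\text{the trajectory meets }D\text{ during }[0,t])\le C(1+t)\,r,
\end{equation}
where $C$ depends only on a lower bound for the area of $P$.

We denote by $y_j\in I$ the position of the $j$-th visit to $I$, and by $\phi_j^-$ and $\phi_j^+$ the angles of arrival and departure. A \emph{flight} is the part of a trajectory between consecutive visits. Every flight has length at least $d_0$, the distance from $I$ to the other sides of $P$. If we fix $y_j$ and the sequence of sides met by the next flight, then in the unfolding $y_{j+1}$ is the intersection of a ray with a fixed line. It is thus an injective function of $\phi_j^+$, and
\begin{equation}\label{eq:twist}
\big|\partial y_{j+1}/\partial\phi_j^+\big|\ge d_0 .
\end{equation}

A \emph{test function} on $P$ is a real Lipschitz function $f$ on $T_1(P)$, with $|f|\le1$, which vanishes near $\partial P\times S^1$. We extend it by zero to larger tables. Along any trajectory $X$, random or not, $t\mapsto f(X_t)$ is Lipschitz with a constant depending only on $f$. Given a finite set $\cF$ of test functions, $k\in\mathbb{N}$ and $L>0$, let $\cG(\cF,k,L)$ be the set of \emph{observables}
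$$
G(X)=\prod_{j=1}^pf_j(X_{t_j}),\qquad p\le k,\quad f_j\in\cF,\quad t_j\in[0,L].
$$
We write $G^s$ for the observable obtained by adding $s$ to all the times $t_j$.

\subsection{Outline of proof}
An admissible random billiard $(P,I)$ is mixing. We keep the random reflection on a much shorter segment $I'$, and we replace it on $I\setminus I'$ by fixed teeth, chosen at random, of size about $\ell$. This gives a new random billiard $(P',I')$. Until it meets the same tooth twice, a particle cannot tell the two systems apart. So their correlations agree up to a long time $T$, provided $\ell$ is small enough.

After time $T$ we rely on the randomness left on $I'$. If $\|Q'_Tf\|_{L^1}$ is small, then $\|Q'_tf\|_{L^1}$ is small for every $t\ge T$, because the operators are contractions. To bound it at time $T$ we follow two particles from the same initial condition. They move together until they reach $I'$. There they separate, and afterwards they meet different teeth and behave like independent copies of the old process. This works as soon as $T$ exceeds the time needed to find $I'$.

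Zero entropy imposes a constraint in the opposite direction. To predict a trajectory in $P'$ one needs about $\log(1/\ell)$ bits, and they may be lost at every visit to $I'$. So we need $|I'|\log(1/\ell)$ to be small. The two requirements are compatible for two reasons. The time needed to find $I'$ is only $O(1/|I'|)$ (Proposition~\ref{prop:hit}). And teeth of size $\ell=e^{-\eta T}$ suffice for \emph{every} $\eta>0$ (Proposition~\ref{prop:coupling}), because displacements between trajectories grow subexponentially.

\section{Making random billiards mix}\label{sec:mix}

In this section $(P,I)$ is admissible. We denote by $\|\cdot\|$ the total variation norm, dual to the supremum norm.

\begin{prop}\label{prop:tv}
As $t\to\infty$ we have
$$
\omega(t):=\int\|Q_t(z,\cdot)-\mu_P\|\,d\mu_P(z)\to0 .
$$
\end{prop}

We use two facts about rational polygons. The phase space is the union of the invariant surfaces $P\times\mathcal{O}$, where $\mathcal{O}$ is an orbit in $S^1$ of the finite group generated by the linear parts of the reflections in the sides. The billiard flow is minimal on all but countably many of these surfaces \cite{ZK}, and ergodic on almost all of them \cite{KMS}. In particular almost every billiard trajectory meets $I$, and the stationary process almost surely visits $I$ infinitely often.

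\begin{lem}\label{lem:ergodic}
The stationary random billiard $(P,I)$ is ergodic.
\end{lem}

\begin{proof}
Let $A$ be an invariant set. Its indicator function is almost everywhere constant along flights. It therefore defines functions $a^-(x,\phi)$ and $a^+(x,\phi)$ on the incoming and outgoing vectors over $I$. By invariance, $a^-(x,\phi)=a^+(x,\phi')$ for almost all $(x,\phi,\phi')$ with $k(\phi,\phi')>0$.

By Lemma~\ref{lem:kernel}(3) and the connectedness of $(-\frac\pi2,\frac\pi2)$, both functions agree almost everywhere with one function of $x$ alone. Hence $A$ is invariant under the billiard flow. By \cite{KMS} it is a union of invariant surfaces, up to a null set, so $a^\pm$ do not depend on $x$ either. Since almost every trajectory meets $I$, the set $A$ is null or conull.
\end{proof}

It follows that the Markov chain $(y_j,\phi_j^-,\phi_j^+)$ of visits is ergodic, for the stationary measure under which $(y_j,\phi_j^-)$ has law proportional to $\cos\phi\,d\phi\,dx$. When the process starts with law $\mu_P$, the law of the first visit is absolutely continuous with respect to this measure. So the ergodic theorem applies to the sequence of visits.

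\begin{lem}\label{lem:ac}
For almost every $z$, the law of the position and direction at time $t$, restricted to the event that there are at least three visits before time $t$, is absolutely continuous with respect to $\mu_P$.
\end{lem}

\begin{proof}
It suffices to fix the index $j\ge3$ of the last visit before time $t$ and the sequence of sides met. Condition on the history up to the arrival at $y_{j-2}$. The angles $\phi_{j-2}^+,\phi_{j-1}^+,\phi_j^+$ have a joint density. By \eqref{eq:twist}, so do $y_{j-1},y_j,\phi_j^+$.

The time of the $j$-th visit is
$$
t_j=t_{j-2}+L_1(y_{j-2},y_{j-1})+L_2(y_{j-1},y_j),
$$
where $L_1$ and $L_2$ are Euclidean distances in the unfoldings. Its derivative with respect to $y_{j-1}$ is $\sin\phi_{j-1}^--\sin\phi_{j-1}^+$, which is almost surely non-zero. Thus $(y_j,t_j,\phi_j^+)$ has a density. These are flow box coordinates for the state at time $t$.
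\end{proof}

\begin{thm}[K.~Pich\'or and R.~Rudnicki {\cite[Theorem 2]{PR}}]\label{thm:PR}
Let $(S_t)$ be a strongly continuous semigroup of Markov operators on $L^1$ of a probability space, whose only invariant density is the constant $1$. Suppose that some $S_t$ dominates a non-zero integral operator with non-negative kernel. Then $\|S_tg-1\|_{L^1}\to0$ for every probability density $g$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:tv}]
Consider the semigroup which describes the evolution of densities. It is strongly continuous, since a reflection occurs before time $t$ with probability $O(t)$. By Lemmas~\ref{lem:ergodic} and~\ref{lem:ac} it satisfies the other hypotheses of Theorem~\ref{thm:PR}.

For almost every $z$, Lemma~\ref{lem:ac} shows that the singular part of $Q_s(z,\cdot)$ has mass tending to $0$ as $s\to\infty$. Applying Theorem~\ref{thm:PR} to the absolutely continuous part gives $\|Q_t(z,\cdot)-\mu_P\|\to0$. We conclude by dominated convergence.
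\end{proof}

\begin{prop}\label{prop:hit}
For every $\epsilon>0$ there exists $K\ge1$ such that, for all large $T$, the stationary process visits the segment of length $K/T$ centered at $o$ before time $T/2$ with probability at least $1-\epsilon$.
\end{prop}

\begin{proof}
Only countably many billiard trajectories through $o$ meet a vertex or an endpoint of $I$, and all but countably many directions are minimal. So there is a flight which avoids the vertices and the endpoints of $I$ and which ends at $o$. Let $(x_0,\phi_0)$ be its initial vector.

Near $(x_0,\phi_0)$, the endpoint of a flight is a smooth function of its initial vector, with non-zero derivative in the angle. Together with Lemma~\ref{lem:kernel}(3), this gives a neighborhood $V$ of the \emph{incoming} vector $(x_0,\phi_0)$ and a constant $c>0$ with the following property. For all small $r$, after an arrival in $V$, the next flight has length at most $1/c$ and ends within $r/2$ of $o$ with probability at least $cr$.

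By the ergodic theorem there is $c'>0$ such that, with probability tending to $1$, at least $\lceil c'T\rceil$ arrivals in $V$ occur before time $T/2-1/c$. By the strong Markov property, the first $\lceil c'T\rceil$ of these attempts all fail, for $r=K/T$, with probability at most $(1-cK/T)^{c'T}\le e^{-cc'K}$. It remains to take $K$ large.
\end{proof}

\section{Some preparatory results}\label{sec:prep}

Fix an admissible pair $(P,I)$, a finite set $\cF$ of test functions on $P$, and numbers $\eta\in(0,1)$ and $L\ge1$. Let $T$ be large, let $I'$ be a closed segment centered at $o$ in the interior of $I$, and put
$$
\ell=e^{-\eta T}.
$$
All estimates in this section are for $T\to\infty$ and are uniform in $I'$. Constants may depend on the data just fixed.

We define a random polygon $P'$. Take a Poisson process of intensity $1/\ell$ on the line containing $I$, and give each of its points an independent label, uniformly distributed in $(0,\kappa)$. Consider the intervals between consecutive points which are contained in $I\setminus I'$ and have length at most $\ell T$. On each of them attach a tooth whose base angle is the label of its left endpoint. Note that
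\begin{equation}\label{eq:area}
\|\mu_{P'}-\mu_P\|=o(1)\qquad\text{and}\qquad\mu_P\le2\mu_{P'} .
\end{equation}

We compare two pairs of trajectories, all starting from one point with law $\mu_P$.
\begin{itemize}
\item $X^1,X^2$ are trajectories of the random billiard $(P',I')$, in the same table $P'$, with independent marks. They coincide until they first reach $I'$.
\item $Y^1,Y^2$ are trajectories of the random billiard $(P,I)$. They use the same marks before their first visit to $I'$, and independent marks from that visit on. Each of them is a copy of the stationary process.
\end{itemize}

\subsection{Making teeth imitate random reflection}

Let $n=\lceil LT/d_0\rceil+2$. The $n$-th visit of a trajectory to $I$ occurs after time $LT+d_0$. Put
$$
\zeta_j=\log\cos\phi_j^+-\log\cos\phi_{j+1}^- .
$$

\begin{lem}\label{lem:good}
With probability $1-o(1)$, both $Y^1$ and $Y^2$ have the following properties up to their $n$-th visit to $I$.
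\begin{enumerate}[label=(\alph*)]
\item We have $|\zeta_i+\dots+\zeta_j|\le\eta T/4$ for all $1\le i\le j<n$.
\item The trajectory stays at distance at least $T^{-2}$ from the vertices of $P$ and from the endpoints of $I$ and $I'$.
\item The positions of the visits of $Y^1$ and $Y^2$ are at mutual distance at least $e^{-\eta T/2}$. Here the common visits, up to and including the first one to $I'$, are counted once.
\end{enumerate}
\end{lem}

\begin{proof}
For the stationary chain of visits, $\phi_j^+$ and $\phi_{j+1}^-$ both have law $\frac12\cos\phi\,d\phi$. So $\zeta_j$ is integrable with mean zero, and (a) follows from the ergodic theorem.

By Kac's lemma, the length of a flight and its number of reflections are integrable. Hence, with probability $1-o(1)$, the $n$-th visit occurs before time $CT$. Then (b) follows from \eqref{eq:flux}.

Let $N$ be the number of sides of $P$, and choose $b>0$ with $N^b\le e^{\eta/4}$. The maximum of the first $n$ terms of an integrable stationary sequence is $o(n)$. So with probability $1-o(1)$ each flight under consideration has at most $bT$ reflections.

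List the visits of $Y^1$, followed by the visits of $Y^2$ after the separation. Each visit in the list, except the first, is the end of a flight whose angle of departure is determined by a new mark. This mark is independent of the data which determine the earlier visits in the list. Condition on those data. There are at most $N^{bT+1}$ sequences of at most $bT$ sides. By \eqref{eq:twist} and Lemma~\ref{lem:kernel}(2), the probability that the flight has at most $bT$ reflections and ends within $e^{-\eta T/2}$ of an earlier visit is at most
$$
CN^{bT}\,n\,e^{-\eta T/2}\le CTe^{-\eta T/4}.
$$
Summing over the at most $2n$ visits proves (c).
\end{proof}

\begin{prop}\label{prop:coupling}
The table $P'$ and the trajectories $X^1,X^2,Y^1,Y^2$ can be realized on one probability space in such a way that, with probability $1-o(1)$,
$$
\sup_{t\le LT}|f(X^i_t)-f(Y^i_t)|=o(1)\qquad\text{for }i=1,2\text{ and }f\in\cF.
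$$
\end{prop}

\begin{proof}
We generate each mark $(u,\beta)$ of $Y^1$ and $Y^2$ from a triple $(E^-,E^+,\beta)$. Here $E^\pm$ are independent exponential variables of mean one, and $u=E^-/(E^-+E^+)$, which is uniformly distributed. With probability $1-o(1)$, all of the at most $2n$ triples that we use satisfy $E^-+E^+\le T$.

We reveal the table as the trajectories explore it. We follow $X^1$ for $n$ visits, and then $X^2$ from its first visit to $I'$. A visit of $X^i$ means an arrival at $I$ from the interior of $P$. At its $j$-th visit, at a point $x$, we use the $j$-th triple of $Y^i$ as follows.
\begin{itemize}
\item If $x\in I'$, the pair $(u,\beta)$ serves as the mark of $X^i$.
\item If $x\notin I'$, consider the window $[x-\ell T,x+\ell T]$. Suppose that it is contained in $I\setminus I'$ and is disjoint from the earlier windows. The labeled Poisson process in this window is then independent of everything revealed so far. We generate it by placing the nearest points to $x$ at $x-\ell E^-$ and $x+\ell E^+$, with label $\beta$ on the first. (A point falling outside the window means that the corresponding half of the window is empty.)
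\end{itemize}
If a window fails one of its two conditions, or if $E^-+E^+>T$, we stop. Once we stop or finish, we complete the table and the trajectories according to their conditional law. By construction $(P',X^1,X^2)$ has the correct distribution.

We claim that, on the event of Lemma~\ref{lem:good} and if all $E^-+E^+\le T$, we never stop. We claim moreover that $X^i$ meets the same sides of $P$ as $Y^i$, with the same angles $\phi_j^\pm$, and that the distance $d_j$ between their $j$-th visits satisfies
\begin{equation}\label{eq:shift}
d_j\le n\,\ell T\,e^{\eta T/4}\le CT^2e^{-3\eta T/4}.
\end{equation}
We argue by induction along the exploration, starting from $d_1=0$.

Assume the claim up to the $j$-th arrival. The bound \eqref{eq:shift} is much smaller than $e^{-\eta T/2}$ and $T^{-2}$. By (b), $X^i$ arrives in $I'$ if and only if $Y^i$ does. If it does not, then by (b) and (c) its window satisfies both conditions. In that case $X^i$ enters a tooth with base angle $\beta$ at relative position $u$. In both cases it leaves $I$ with the same angle $\phi_j^+$ as $Y^i$. It does so at most $\ell T$ away from its point of arrival, and after a delay of at most $3\ell T$.

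The next flights of $X^i$ and $Y^i$ therefore start along parallel lines, at distance at most $(d_j+\ell T)\cos\phi_j^+$. In the unfolding along the flight of $Y^i$, these lines meet the final copy of the line containing $I$ at distance
$$
d_{j+1}\le(d_j+\ell T)\,\frac{\cos\phi_j^+}{\cos\phi_{j+1}^-}=(d_j+\ell T)\,e^{\zeta_j}.
$$
Iterating this inequality and using (a) gives \eqref{eq:shift} for $j+1$. By (b), the thin quadrilateral between the two segments contains no vertex and no endpoint of $I$. So the parallel segment is indeed the flight of $X^i$. This proves the claim.

Corresponding flights differ in length by at most $d_j+\ell T+d_{j+1}$. Hence the times of corresponding visits differ by $O(T^3e^{-3\eta T/4})=o(1)$. At each time $t\le LT$, either both particles are within $o(1)$ of the segment $I$, or in a common unfolding they have the same direction and are at distance $o(1)$. Since $f$ is Lipschitz and vanishes near $\partial P$, the proposition follows.
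\end{proof}

\subsection{A concentration estimate}

Proposition~\ref{prop:coupling} concerns averages over the table $P'$. The next lemma allows us to choose one table for many observables at once.

\begin{lem}\label{lem:variance}
Let $\Phi$ be a function of the pair $(X^1,X^2)$ on the time interval $[0,LT]$, with $|\Phi|\le4$. Then the variance of the conditional expectation of $\Phi$ given $P'$ is at most $C\ell T^3$.
\end{lem}

\begin{proof}
Cover $I$ by at most $C/(\ell T)$ consecutive blocks of length $\ell T$. The restrictions of the labeled Poisson process to the blocks are independent, and they determine $P'$.

Changing the process in one block changes the table only over the union $J$ of that block and its two neighbors. For a given starting point and given marks, the trajectories in the two tables agree until one of them meets $J$. By \eqref{eq:flux} and \eqref{eq:area}, this happens before time $LT$ with probability at most $C\ell T^2$. So the conditional expectation changes by at most $C\ell T^2$.

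The Efron--Stein inequality \cite{St} bounds the variance of a function of independent variables by half the sum of the expected squared changes caused by resampling one variable. Here this gives $C(\ell T)^{-1}(\ell T^2)^2=C\ell T^3$.
\end{proof}

\section{The key proposition}\label{sec:key}

Expectations for the random billiard $(P',I')$ in a given table are denoted by $\E'$ and $\E'_z$.

\begin{prop}\label{prop:key}
Let $(P,I)$ be admissible, let $\cF$ be a finite set of test functions on $P$, and let $k\in\mathbb{N}$ and $\epsilon\in(0,1)$. There exist arbitrarily large numbers $T$ and $H$, and an admissible pair $(P',I')$ obtained by choosing $I'\subset I$ and attaching teeth over $I\setminus I'$, such that the following hold.
\begin{enumerate}[label=(\Alph*)]
\item For every $G\in\cG(\cF,k,kT)$,
$$|\E'G-\E G|\le\epsilon.$$
\item For every $G\in\cG(\cF,k,kT)$,
$$\int|\E'_z(G^T)-\E'G|\,d\mu_{P'}(z)\le\epsilon .$$
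\item If $N'$ is the number of vertices of $P'$, then
$$H|I'|\le\epsilon\qquad\text{and}\qquad\log(HN')\le\epsilon H .$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be given by Proposition~\ref{prop:hit} for $\epsilon^2/20$. For large $T$ we use the construction of Section~\ref{sec:prep} with
$$
|I'|=\frac KT,\qquad H=\frac{\epsilon T}K,\qquad \eta=\frac{\epsilon^2}{3K},\qquad L=k+1 .
$$
Then $H|I'|=\epsilon$. With probability $1-o(1)$ we have $N'\le C/\ell$, and so
$$
\log(HN')\le\eta T+O(\log T)\le3\eta T=\epsilon H .
$$
This gives (C).

Let $G\in\cG(\cF,k,kT)$ and $c=\E G$. For a pair of trajectories $(Z^1,Z^2)$ define
$$
\Phi_1=G(Z^1),\qquad \Phi_2=\big(G^T(Z^1)-c\big)\big(G^T(Z^2)-c\big).
$$
We first evaluate these on $(Y^1,Y^2)$. The mean of $\Phi_1$ is $c$. Let $\tau$ be the time of the first visit to $I'$, and let $\mathcal{A}$ be the $\sigma$-algebra of the common history up to the arrival at time $\tau$. Given $\mathcal{A}$, the trajectories $Y^1$ and $Y^2$ are independent and have the same law. So the mean of $\Phi_2$ is
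$$
\E\Big[\big(\E(G^T|\mathcal{A})-c\big)^2\Big]\le2\,\E\big|\E(G^T|\mathcal{A})-c\big| .
$$

The function $g(z)=\E_zG$ satisfies $|g|\le1$ and $\int g\,d\mu_P=c$. Given the history of $Y^1$ up to time $T/2$, the conditional expectation of $G^T$ is $\int g\,dQ_{T/2}(Y^1_{T/2},\cdot)$. By stationarity, this differs from $c$ by at most $\omega(T/2)$ in $L^1$. On the event $\{\tau<T/2\}$, the history up to time $T/2$ contains $\mathcal{A}$. Therefore, by Propositions~\ref{prop:tv} and~\ref{prop:hit}, the mean of $\Phi_2$ is at most
$$
4\,\Prob(\tau\ge T/2)+2\,\omega(T/2)\le\frac{\epsilon^2}5+o(1).
$$

By Proposition~\ref{prop:coupling}, the means of $\Phi_1$ and $\Phi_2$ evaluated on $(X^1,X^2)$ differ from those just computed by $o(1)$, uniformly in $G$. Their conditional expectations given $P'$ are
$$
m_1(G)=\int\E'_zG\,d\mu_P(z),\qquad m_2(G)=\int\big(\E'_z(G^T)-c\big)^2d\mu_P(z).
$$

There are $O(T^{2k})$ observables in $\cG(\cF,k,kT)$ whose times are all multiples of $1/T$. By Lemma~\ref{lem:variance} and Chebyshev's inequality, with probability $1-O(\ell T^{2k+5})=1-o(1)$ the quantities $m_1(G)$ and $m_2(G)$ are within $1/T$ of their means for all of these observables. Fix such a table which also satisfies (C).

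Its base angles need not be rational multiples of $\pi$. However, $m_1(G)$ and $m_2(G)$ depend continuously on these finitely many angles. Indeed, for almost every starting point and almost all marks, the trajectory up to time $LT$ has finitely many reflections. It avoids the vertices and the endpoints of $I'$, and the exit angle $s$ is continuous in $\phi$ at each of its random reflections. So dominated convergence applies. We may thus move the angles into $\pi\mathbb{Q}\cap(0,\kappa)$ while changing each of the finitely many quantities above by less than $1/T$. Then $(P',I')$ is admissible, and (C) still holds.

Rounding the times of an observable to multiples of $1/T$ changes it uniformly by $O(1/T)$. Hence, for all $G\in\cG(\cF,k,kT)$,
$$
m_1(G)=\E G+o(1),\qquad m_2(G)\le\frac{\epsilon^2}5+o(1).
$$
By \eqref{eq:area}, the first estimate gives $\E'G=\E G+o(1)$, which proves (A). By the Cauchy--Schwarz inequality and \eqref{eq:area}, the second shows that the integral in (B) is at most $\epsilon/\sqrt5+o(1)$.
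\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Setup}
We construct admissible pairs $(P_n,I_n)$, starting from $(P_1,I_1)=(P_0,I_0)$. Given $P_n$, choose a sequence of test functions on $P_n$ which is dense, for the $L^2$ norm, in the unit ball of the real space $L^\infty(T_1(P_n))$. Let $\cF_n$ consist of the first $n$ terms of each of the sequences chosen so far.

Apply Proposition~\ref{prop:key} to $(P_n,I_n)$ and $\cF_n$, with $k=n$ and $\epsilon=2^{-n}$. This gives $(P_{n+1},I_{n+1})$ and numbers $T_n,H_n\ge n$, and we take $T_n$ increasing. Write $\cG_n=\cG(\cF_n,n,nT_n)$, an increasing sequence of sets. Let $\E_n$ denote the expectation for the stationary random billiard $(P_n,I_n)$.

By (C) we have $|I_n|\to0$. The table $P_\infty=\bigcup_nP_n$ has the form required in Theorem~\ref{thm:main}. Let $\mu$ be its normalized Liouville measure.

A trajectory starting in $T_1(P_n)$ is the same in the table $P_\infty$, in the polygon $P_n$ and in the random billiard $(P_n,I_n)$, until it meets $I_n$. By \eqref{eq:flux}, this happens before time $t$ with probability at most $C(1+t)|I_n|$. Moreover $\mu(T_1(P_n))\to1$. It follows that the billiard flow $F^t$ in $P_\infty$ is defined almost everywhere for all times and preserves $\mu$. It also follows that $\E_nG\to\E_\infty G$ for each fixed observable $G$, where $\E_\infty$ denotes the expectation for the flow $F^t$ with initial law $\mu$. Summing the estimates (A), we obtain
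\begin{equation}\label{eq:limit}
|\E_\infty G-\E_nG|\le2^{1-n}\qquad\text{for all }G\in\cG_n .
\end{equation}

\subsection{Mixing}
The set $\bigcup_n\cF_n$ is dense, for the $L^2$ norm, in the unit ball of $L^\infty(\mu)$. So it suffices to prove that, for $f_1,\dots,f_p$ in this set and $0=t_1<\dots<t_p$,
\begin{equation}\label{eq:mixing}
\int\prod_{j=1}^pf_j\circ F^{t_j}\,d\mu\to\prod_{j=1}^p\int f_j\,d\mu
\quad\text{as }\min_j(t_{j+1}-t_j)\to\infty .
\end{equation}
We argue by induction on $p$, the case $p=1$ being trivial.

Let $p\ge2$, and let $G$ be the observable in \eqref{eq:mixing}. Define $n$ by
$$
nT_n<t_p\le(n+1)T_{n+1}.
$$
Then $n\to\infty$ with $t_p$, so we may assume that $n\ge p$ and that all $f_j$ belong to $\cF_n$. At least one gap $t_{q+1}-t_q$ exceeds $T_n$. Take the last such gap, and put
$$
G_1(X)=\prod_{j\le q}f_j(X_{t_j}),\qquad G_2(X)=\prod_{j>q}f_j(X_{t_j-t_{q+1}}).
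$$
All later gaps are at most $T_n$, so $G_2\in\cG_n$.

Consider the random billiard $(P_{n+1},I_{n+1})$, with semigroup $Q_t$, and let $h(z)$ be the expectation of $G_2^{T_n}$ when it starts at $z$. By the Markov property,
$$
\E_{n+1}G=\E_{n+1}\Big[G_1\cdot\big(Q_{t_{q+1}-t_q-T_n}h\big)(X_{t_q})\Big].
$$
By (B), the function $h$ is within $2^{-n}$ of the constant $\E_{n+1}G_2$ in $L^1$. The operators $Q_t$ fix constants and contract $L^1$, and $|G_1|\le1$. Hence
$$
|\E_{n+1}G-\E_{n+1}G_1\cdot\E_{n+1}G_2|\le2^{-n}.
$$
The observables $G$, $G_1$ and $G_2$ all belong to $\cG_{n+1}$. By \eqref{eq:limit} we conclude that
$$
|\E_\infty G-\E_\infty G_1\cdot\E_\infty G_2|\le4\cdot2^{-n}.
$$
Since $G_1$ and $G_2$ have fewer than $p$ factors, the induction hypothesis gives \eqref{eq:mixing}.

\subsection{Entropy}
By a \emph{box} we mean the product of a rectangle and an arc, whose closure lies over the interior of some $P_m$. Let $\xi$ be a partition of $T_1(P_\infty)$ into finitely many boxes and the complement of their union. An increasing sequence of such partitions generates the Borel $\sigma$-algebra modulo null sets. So it suffices to show that $h_\mu(F^1,\xi)=0$.

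Let $n$ be large, let $N$ be the number of vertices of $P_{n+1}$, and put
$$
H=\lfloor H_n\rfloor,\qquad \rho=\frac1{NH^2}.
$$
Call $z\in T_1(P_{n+1})$ \emph{good} if its billiard trajectory in $P_{n+1}$, up to time $H$,
\begin{itemize}
\item does not meet $I_{n+1}$;
\item starts at distance at least $\rho$ from $\partial P_{n+1}$ and stays at distance at least $\rho$ from the vertices;
\item is at distance at least $\rho$ from the boundaries of the boxes of $\xi$ at all integer times.
\end{itemize}
The perimeters of the polygons $P_n$ are bounded. So by \eqref{eq:flux}, the set of points of $T_1(P_\infty)$ which are not good has measure
$$
\delta_n\le C\big(H|I_{n+1}|+NH\rho\big)+1-\mu(T_1(P_{n+1})),
$$
where $C$ depends on $\xi$. By (C), $\delta_n\to0$.

For good points, the trajectories in $P_{n+1}$ and in $P_\infty$ agree up to time $H$. Suppose that two good points are within $\rho/(4H)$ of each other in position and in direction. Their unfolded trajectories stay within $\rho/2$ of each other up to time $H$, and no vertex lies between them. If one of them is in a box of $\xi$ at an integer time, then so is the other. Hence the two points belong to the same atom of $\xi^H=\bigvee_{j=0}^{H-1}F^{-j}\xi$.

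The good set therefore meets at most $(CH/\rho)^3=(CNH^3)^3$ atoms of $\xi^H$. Since $h_\mu(F^1,\xi)$ is at most $1/H$ times the entropy of $\xi^H$, we obtain
$$
h_\mu(F^1,\xi)\le\frac{\log2+3\log(CNH^3)}H+\delta_n\log\#\xi .
$$
By (C), the right hand side tends to $0$ as $n\to\infty$. Thus $F^t$ has zero entropy, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
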